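# On the fusion-rank of $A_r^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study how few primary fields suffice to generate the $A_r$ fusion algebra at level $k$. Gannon and Walton proposed the divisor generator $\Gamma_\div$, and conjectured that at fixed rank it is a minimal generator for all large levels. We disprove this for $r=4$, for every odd $r\ge5$, and for every $r\ge 208$. At large rank we find a set of levels of positive density on which two fundamental weights generate, although $\Gamma_\div$ has $\gg\sqrt r/\log r$ elements. We also show that in odd rank $\Gamma_\div$ need not generate at all, and we repair it. Finally, we give a lower bound on the number of generators which does not come from simple currents, and which reaches order $\log r$ at every rank.

## 1. Introduction

Consider the affine algebra $A_r^{(1)}$ at level $k$, and put $n:=r+1$ and $N:=k+n$. Write $w^0,\dots,w^r$ for the fundamental weights, $P_+^{r,k}$ for the level $k$ integrable highest weights, and $J0:=kw^1$ for the simple current. The fusion matrix of $\lambda$ has eigenvalues $\chi_\lambda(\mu)=S_{\lambda,\mu}/S_{0,\mu}$, where $S$ is the modular matrix.

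A set $\Gamma\subset P_+^{r,k}$ is a *fusion-generator* if its fusion matrices generate the fusion algebra over $\mathbb C$. Equivalently, the functions $\chi_\gamma$, $\gamma\in\Gamma$, separate the weights $\mu$. A fusion-generator of least size is a *fusion-basis*, and its size is the *fusion-rank* $\mathcal R_{r,k}$.

The problem of finding $\mathcal R_{r,k}$ goes back to Di Francesco and Zuber [4]. The strongest results we know of are those of Gannon and Walton [7], which we quote from the arXiv version. Their Thm. 3 asserts that the *divisor generator*
$$\Gamma_\div:=\{w^d:\ d\mid N,\ 2d\le n\}$$
is always a fusion-generator. Their Conjecture 1 says that, for fixed $r$, it is a fusion-basis at all sufficiently high levels. (Their other conjecture concerns the invertibility of the fusion matrix of $w^1$, a question since answered by Sivek's theorem [11].)

**Question 1:** Does $\Gamma_\div$ always generate?

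It does for even $r$, but in odd rank a sign was overlooked in [7], and $\Gamma_\div$ fails for instance at $(r,k)=(5,29)$. Thm. 1 repairs this. For $k\ge n$ and odd $r\ge 5$ it also corrects the criterion for $\{w^1\}$ to generate, given in [7, Cor. 1] and restated in [6].

**Question 2:** Can we do better than $\Gamma_\div$ at arbitrarily high levels?

Our main result is Thm. 2, in Section 4. When $N$ has no small prime factors, it lets one fundamental weight replace a whole block of $\Gamma_\div$. The size of the saving is given in Cor. 1. Thm. 3 finds the exact fusion-rank for an infinite family of levels at $r=4$. Cor. 2 collects the resulting disproof of Conjecture 1.

**Question 3:** Are simple currents the only reason for a large fusion-rank?

The lower bound of [7, Thm. 1(2)] is at most one more than the number of prime factors of $\gcd\{n,k\}$, counted with multiplicity. Thm. 4 shows that $\mathcal R_{r,k}$ is unbounded even when $\gcd\{n,k\}=1$.

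We do not determine $\mathcal R_{r,k}$ in general. Section 7 says what is left open.

## 2. Fusion eigenvalues and sums of roots of unity

Let $U_d$ be the group of $d$-th roots of unity, and $\mathbb Q_d$ the field it generates. The roots of unity in $\mathbb Q_d$ all lie in $U_{2d}$.

Call a *point* any set $A$ of $n$ distinct complex numbers with product 1, all having the same $N$-th power. This common power $z(A)$ lies in $U_n$. Put $\mu(\ell):=\sum_{j=\ell}^r(\mu_j+1)$ for $1\le\ell\le n$, and
$$A_\mu:=\Big\{\exp\Big[\tfrac{2\pi i}{N}\Big(\tfrac1n\sum_j\mu(j)-\mu(\ell)\Big)\Big]:\ 1\le\ell\le n\Big\}.$$
Then $\mu\mapsto A_\mu$ is a bijection from $P_+^{r,k}$ onto the points. By Kac–Peterson [9] (see [7, (2.4a)]), $\chi_\lambda(\mu)$ is the Schur polynomial $s_\lambda(A_\mu)$. In particular $w^m$ gives the elementary symmetric polynomial $e_m$, and $2w^1$ gives the complete symmetric polynomial $h_2$. The eigenvalue $\chi_{J0}(\mu)$ is a fixed multiple of $z(A_\mu)$, by [7, (2.2b)].

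Write $P_j$ for the power sums, and $f_A(s):=\prod_{x\in A}(1-xs)$. We will use three facts repeatedly.

- For a point, $e_{n-j}=e_j^*$. So a point is determined by the $e_j$ with $j\le n/2$.
- On subsets of $U_N$, we have $P_j=\sigma P_{\gcd\{j,N\}}$ for a Galois automorphism $\sigma$ depending only on $j$.
- If $\gcd\{n,N\}=1$, every point is uniquely $\omega A_0$, where $\omega\in U_n$ and $A_0\subset U_N$ is a point.

Let $\Sigma_N$ be the set of sums of prime factors of $N$, with repetitions allowed.

**Lemma 1** (Lam–Leung [10]): *If a sum of $m$ elements of $U_N$, not necessarily distinct, vanishes, then $m\in\Sigma_N$.*

**Lemma 2** (the phase): *Suppose $N$ is odd, $\gcd\{n,N\}=1$ and $n\notin\Sigma_N$. If two points satisfy $P_1(A)=P_1(B)$ but $z(A)\ne z(B)$, then $n$ is even and $2n\in\Sigma_N$.*

*Proof* Write $A=\omega A_0$ and $B=\omega'B_0$. By Lemma 1, $P_1(A_0)\neq0$. Hence $\omega/\omega'\in U_n\cap\mathbb Q_N\subset\{\pm1\}$, and by hypothesis the sign is $-1$. So $n$ is even and $P_1(A_0)+P_1(B_0)=0$. Apply Lemma 1 again. ∎

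For the rest of this section, $q$ is the least prime factor of $N$. For $\nu:U_N\to\mathbb Z$, put $\hat\nu:=\sum\nu(x)x$, and let $H(\nu)$ be the largest modulus of a Galois conjugate of $\hat\nu$. We bound it by the mean-square method of Cassels [2].

**Lemma 3** (mean square): *If the support of $\nu$ has $s$ elements, then*
$$H(\nu)^2\ \ge\ \frac{q-s}{q-1}\sum_x\nu(x)^2 .$$
*In particular, $\hat\nu\ne0$ if $0<s<q$.*

*Proof* The conjugates of a root of unity of order $m>1$ dividing $N$ have an average of modulus at most $1/\varphi(m)\le1/(q-1)$. So the average of $|\sigma\hat\nu|^2$ is at least
$$\sum\nu^2-\frac{(\sum|\nu|)^2-\sum\nu^2}{q-1}.$$
Now use $(\sum|\nu|)^2\le s\sum\nu^2$. ∎

**Lemma 4** (growth): *Let $q>2$. Write $H=H(\nu)$ and $\prod_x(1-xs)^{\nu(x)}=\sum_i a_is^i$. After applying a suitable Galois automorphism, we have $|a_2|\ge(H^2-H)/2$, and*
$$|a_i|\ge3|a_{i-1}|\qquad\text{whenever } 1\le i\le H/6\text{ and } i<q .$$

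*Proof* Choose the automorphism so that $|\hat\nu|=H$. For $j<q$, the sum $P_j:=\sum\nu(x)x^j$ is conjugate to $\hat\nu$, so $|P_j|\le H$. The first claim follows from $2a_2=P_1^2-P_2$.

For the second, use Newton's identity $ia_i=-\sum_{j=1}^iP_ja_{i-j}$ and induction on $i$:
$$i|a_i|\ \ge\ H|a_{i-1}|\Big(1-\frac13-\frac19-\cdots\Big)=\frac H2|a_{i-1}|. \qquad ∎$$

A *line* is a coset of $U_p$ in $U_N$, for some prime $p\mid N$. Two distinct lines share at most one element. It is classical that every vanishing sum is an integer combination of lines (see [3,10]). We need to know how many lines occur.

**Lemma 5** (four lines): *Suppose $q\ge17$ and $n\le3q-10$. Let $A\ne B$ be points contained in $U_N$, with $P_1(A)=P_1(B)$. Then there are four distinct lines with*
$$1_A-1_B=1_{\ell_1}+1_{\ell_2}-1_{\ell_3}-1_{\ell_4}.\tag{2.1}$$

*Proof* We first prove the following claim, by induction on $M\mid N$.

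> Let $\nu\neq0$ be supported on $s<6q$ elements of $U_M$, with $\hat\nu=0$. Then there is a line on which $\nu$ takes one and the same nonzero value, with at most five exceptions.

The case $M=1$ is vacuous. Take a prime $p\mid M$, and split $\hat\nu$ over the $p$ cosets of $U_{M/p}$. If every partial sum vanishes, apply the inductive hypothesis to a translate of a nonzero part. This always happens when $p^2\mid M$, because then $[\mathbb Q_M:\mathbb Q_{M/p}]=p$.

Otherwise $U_M=U_p\times U_{M/p}$. Up to scalars, the only $\mathbb Q_{M/p}$-linear relation among the elements of $U_p$ is that their sum is 0. So the slices $\nu_\zeta(y):=\nu(\zeta y)$, for $\zeta\in U_p$, have a common sum $\hat\nu_\zeta$, which is nonzero.

Let $\nu_\eta$ be a slice with the smallest support, of size $t$. Then $1\le t\le5$. By Lemma 3, any slice different from $\nu_\eta$ has support of size at least $q-t$. Six such slices would give $s\ge6(q-t)+(q-6)t>6q$. So the line $yU_p$, for any $y$ in the support of $\nu_\eta$, proves the claim.

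Subtracting the appropriate multiple of this line shrinks the support by at least $q-10$. Hence $1_A-1_B$ is an integer combination of at most $(6q-20)/(q-10)\le q-3$ distinct lines. Each of these has an element lying on no other, so its coefficient is $\pm1$.

Let $t_\pm$ count the lines of each sign. By symmetry assume $t_+\ge t_-$. Summing $1_A-1_B$ over the union of the positive lines gives
$$n\ge t_+q-t_+t_-\ge t_+(q-t_+).$$
Since $n\le3q-10$ and $t_+\le q-3$, this forces $t_+\le2$.

Lines have odd size and $|A|=|B|$, so $t_+=t_-$. If both were 1, the two lines would have the same size and the same product. They would then be equal, since the product over $xU_p$ is $x^p$. So $t_+=t_-=2$. ∎

## 3. The divisor generator

**Theorem 1** (the missing sign):

**(1)** *$\Gamma_\div\cup\{J0\}$ is always a fusion-generator. When $r$ is even, so is $\Gamma_\div$.*

**(2)** *Let $r\ge5$ be odd and $k\ge n$. Then $\{w^1\}$ is a fusion-generator iff both:*

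- *(i) every prime factor of $N$ exceeds $n/2$; and*
- *(ii) $2n$ is not the sum of two prime factors of $N$.*

*Proof* (1) This is the argument of [7], with the phase made explicit. Let the points $A,B$ agree on $\Gamma_\div$, and suppose first that $z(A)=z(B)$. After dividing by a common scalar, both sets lie in $U_N$.

We show by induction that their $e_j$ and $P_j$ agree for $j\le n/2$. Given this for smaller indices, Newton's identities show that the $e_j$ agree iff the $P_j$ do. If $j\mid N$, the $e_j$ agree by hypothesis. Otherwise the $P_j$ agree, being the same conjugate of $P_{\gcd\{j,N\}}$. Hence $A=B$.

Now let $n$ be odd, and assume nothing about $z$. If all $P_j(A)$ and $P_j(B)$ with $j\le n/2$ vanish, then $A=B$. Otherwise let $d$ be the first index at which one of them is nonzero. Then $d\mid N$, and $e_d=\pm P_d/d$ for both points. So $P_d(A)=P_d(B)\ne0$.

Choose $\omega,\omega'$ with $\omega^N=z(A)$ and $\omega'^N=z(B)$. Then $(\omega/\omega')^d$ is a root of unity in $\mathbb Q_{N/d}$, which gives
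$$z(A)=\pm z(B).\tag{3.1}$$
Both values lie in $U_n$ and $n$ is odd, so the sign is $+$.

(2) The necessity of (i) is due to [7], and we recall why. Suppose a prime $p\le n/2$ divides $N$. Since $N\ge2n$, the lines $\ell_j=e^{2\pi ij/N}U_p$ for $0\le j\le3$ are disjoint, and there is a set $C\subset U_N$ of $n-2p$ further elements. The sets $C\cup\ell_0\cup\ell_3$ and $C\cup\ell_1\cup\ell_2$ have equal sums and equal products. A common rescaling turns them into two points with the same $e_1$.

Assume (i) from now on. Then $\Gamma_\div=\{w^1\}$, $N$ is odd, $\gcd\{n,N\}=1$ and $n\notin\Sigma_N$. If $\{w^1\}$ fails to generate, part (1) and Lemma 2 give $2n\in\Sigma_N$. The number of summands is even and less than four, so (ii) fails.

Conversely, suppose $2n=p+p'$, with primes $p<n<p'$ dividing $N$. Let $\eta$ and $\zeta$ be roots of unity of orders $p$ and $p'$. Put
$$A_0=\{1,\ \eta^{\pm1},\ \zeta,\ \zeta^2,\ \zeta^{-3}\}\cup\{\zeta^{\pm j}:4\le j\le n/2\},\qquad B_0=\{1\}\cup\big((U_p\cup U_{p'})\setminus A_0\big).$$
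Each has $n$ elements and product 1. Together they make up $U_p$ and $U_{p'}$, so $P_1(A_0)+P_1(B_0)=0$. As $n$ is even, $-B_0$ is also a point, and it has the same $e_1$ as $A_0$. It differs from $A_0$, because $z(-B_0)=-1$. ∎

The proof in [7] loses the minus sign in (3.1). For a concrete case take $r=5$ and $k=29$, so that $N=35$ and $\Gamma_\div=\{w^1\}$. The weights
$$(\mu_0,\dots,\mu_5)=(6,7,9,2,1,4)\quad\text{and}\quad(0,13,4,4,3,5)$$
both have $\chi_{w^1}(\mu)=e^{2\pi i/3}(\sqrt5-i\sqrt7)/2$.

## 4. Smaller fusion-generators

The idea is as follows. Once $e_1$ is known, Lemma 5 says that two points can differ only by four lines. The rest of the point then has a large conjugate. By Lemma 4, this makes the difference visible in many consecutive $e_m$, and not only in those with $m\mid N$.

Let $q$ again be the least prime factor of $N$, and put
$$\psi(c):=\frac{c\,(q-8-c)}{q-1}.$$
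For a prime $p\le n/2$ dividing $N$, define
$$\delta_p:=\frac16\sqrt{\max\big\{0,\ \min_{p'}\psi(n-p-p')\big\}},$$
where $p'$ runs over the prime factors of $N$ with $p\le p'\le n+4-p$.

**Theorem 2** (thinning the divisor generator): *Suppose $q\ge17$, $n\le3q-10$ and $\gcd\{n,N\}=1$.*

**(1)** *Let $T\subset\{1,\dots,r\}$ contain 1 and meet $[p,\,p+\delta_p]$ for each prime $p\le n/2$ dividing $N$. Then $\{w^m:m\in T\}\cup\{J0\}$ is a fusion-generator.*

**(2)** *Suppose the prime factors of $N$ up to $2n$ are exactly $q$ and $q+2$, where $q>61$ and $2q+7\le n\le3q-11$. Then $\{w^1,w^{q+2},J0\}$ is a fusion-generator.*

**(3)** *In both cases $J0$ may be omitted if $n$ is odd or $2n\notin\Sigma_N$.*

*Proof* (1) Suppose the points $A\ne B$ are not separated. As $z(A)=z(B)$, we may assume that both lie in $U_N$.

Take the lines of (2.1). Let $q_j$ be the size of $\ell_j$, and $X_j$ the product of its elements. Then
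$$q_1+q_2=q_3+q_4,\qquad X_1X_2=X_3X_4,\qquad f_{\ell_j}=1-X_js^{q_j}.$$
Interchanging $A$ and $B$ if necessary, label the lines so that $q_1$ is the smallest size and $q_3\le q_4$.

Put $u=1_{\ell_1}+1_{\ell_2}$ and $v=1_{\ell_3}+1_{\ell_4}$, and let
$$\nu:=1_A-u=1_B-v .$$
The values of $\nu$ add up to $c:=n-q_1-q_2$, and $c\le q-10$. Pointwise we have $-\nu\le\min\{u,v\}\le uv$, and $\sum uv\le4$. So the negative values of $\nu$ total at least $-4$. It follows that $c\ge-4$, that the support of $\nu$ has at most $c+8$ elements, and that $\sum\nu^2\ge c$. Lemma 3 now gives
$$H(\nu)^2\ge\psi(c).\tag{4.1}$$

Let the $a_i$ be as in Lemma 4, with $a_i=0$ for $i<0$. Then
$$f_A-f_B=\Big(\sum_i a_is^i\Big)\big(X_3s^{q_3}+X_4s^{q_4}-X_1s^{q_1}-X_2s^{q_2}\big).$$
Some $e_j$ with $j\le n/2$ distinguishes $A$ from $B$, so $q_1\le n/2$. Moreover, $e_m(A)=e_m(B)$ means that
$$X_1a_{m-q_1}+X_2a_{m-q_2}=X_3a_{m-q_3}+X_4a_{m-q_4}.\tag{4.2a}$$

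If $q_1=q_3$, then $q_2=q_4$ and $X_1\ne X_3$. Since $X_4-X_2=X_2(X_1-X_3)/X_3$, equation (4.2a) then reduces to
$$X_3\,a_{m-q_1}=X_2\,a_{m-q_2}.\tag{4.2b}$$

Choose $m\in T\cap[q_1,q_1+\delta_{q_1}]$, and put $i=m-q_1$. The prime $p'=q_2$ occurs in the definition of $\delta_{q_1}$. So $i<q$, and $i\le H(\nu)/6$ by (4.1). By Lemma 4, after a Galois conjugation we have
$$a_i\ne0,\qquad |a_j|\le|a_i|/9\quad\text{for all }j\le i-2 .$$
Distinct $q_j$ differ by at least 2, and all $|X_j|=1$. There are three cases.

- If $q_1<q_3$, then $q_1<q_3\le q_4<q_2$. The first term of (4.2a) outweighs the other three together, which is impossible.
- If $q_1=q_3<q_2$, the two sides of (4.2b) have different moduli, which is impossible.
- If all the $q_j$ are equal, then (4.2b) gives $X_2=X_3$. So $\ell_2=\ell_3$, again a contradiction.

(2) Argue as above, with $m=q+2$. Only two sizes of line are available, so $q_1=q_3$ and (4.2b) holds.

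- If $q_1=q_2=q+2$, then $a_0=1$ gives $\ell_2=\ell_3$.
- If $q_1=q_2=q$, then $7\le c\le q-11$, so $\psi(c)\ge3(q-11)/(q-1)>1$. By (4.1) and Lemma 4, $a_2\ne0$. Again $\ell_2=\ell_3$.
- If $q_1=q$ and $q_2=q+2$, then $5\le c\le q-13$, so $\psi(c)\ge5(q-13)/(q-1)>4$. Hence some conjugate of $a_2$ has modulus greater than 1. But (4.2b) says that $a_2$ is a root of unity.

(3) If $2n\notin\Sigma_N$, then $n\notin\Sigma_N$. If $n$ is odd, then $n\notin\Sigma_N$ as well, because $n<3q$ and $n$ is not a prime factor of $N$. In either case Lemma 2 shows that $e_1$ determines $z$. ∎

In the situation of part (2) we have $4(q+2)<2n<6q$. So $2n$ is not a sum of an even number of prime factors of $N$, and part (3) applies. Thus $\{w^1,w^{q+2}\}$ generates, while $\Gamma_\div=\{w^1,w^q,w^{q+2}\}$.

Write $\mathcal P$ for the set of prime factors of $N$ not exceeding $2n$. Prescribing $\mathcal P$ confines $k$ to a nonempty union of residue classes, and so to a set of levels of positive density.

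**Corollary 1** (the size of the saving): *Let $n\ge300$, and suppose $\mathcal P$ is a nonempty subset of $[0.38n,\,0.43n]$. Then $|\Gamma_\div|=1+|\mathcal P|$, whereas:*

**(1)** *$\mathcal R_{r,k}\le1+\lceil1.25\sqrt n\,\rceil$;*

**(2)** *if $\max\mathcal P-\min\mathcal P\le\sqrt n/25$, then $\{w^1,w^{\max\mathcal P}\}$ is a fusion-generator.*

*For $n\ge250000$, one can choose $\mathcal P$ with $|\mathcal P|>0.04\,n/\log n$ in (1), and with $|\mathcal P|>\sqrt n/(32\log n)$ in (2).*

*Proof* The hypotheses of Thm. 2 hold. Also $4\max\mathcal P<2n<6q$, so $2n\notin\Sigma_N$.

Each $c=n-p-p'$ in the definition of $\delta_p$ lies in $[0.14n,0.24n]$. Therefore
$$\psi(c)\ \ge\ c\Big(1-\frac{c}{0.38n}\Big)-8\ \ge\ 0.088n-8\ \ge\ \frac{36n}{625},$$
and $\delta_p\ge\sqrt n/25$.

Cover $[0.38n,0.43n]$ by $\lceil1.25\sqrt n\,\rceil$ intervals of length $\sqrt n/25$. Let $T$ consist of 1 and the largest element of $\mathcal P$ in each interval that meets $\mathcal P$. This proves (1). Using a single interval proves (2).

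Dusart [5] proves that $\pi(x)\ge x/(\log x-1)$ for $x\ge5393$, and that $\pi(x)\le x/(\log x-1.1)$ for $x\ge60184$. For $n\ge250000$, these bounds give more than $0.04\,n/\log n$ primes in $[0.38n,0.43n]$. One of our intervals then contains more than $\sqrt n/(32\log n)$ of them. ∎

## 5. Rank 4, and the conjecture

The computer data of [7] show that $\mathcal R_{4,k}=1$ for $k=5,9,17,21$, although $\Gamma_\div=\{w^1,w^2\}$ at those levels. This happens at infinitely many levels.

**Theorem 3** (rank 4): *Let $k+5=2m$, where $m>1$ has no prime factor below $2^{15}$. Then $\{2w^1\}$ is a fusion-basis for $A_4^{(1)}$ at level $k$.*

*Proof* Write the points as $\omega A_0$, where $\omega\in U_5$ and $A_0=\{\epsilon_ix_i\}$, with $\epsilon_i=\pm1$ and $x_i\in U_m$. Then $\prod\epsilon_i=\prod x_i=1$.

As an element of the group ring $\mathbb Z[U_m]$, $h_2(A_0)$ has at most 15 terms, and its coefficients add up to 3, 7 or 15. So $h_2(A_0)\ne0$, by Lemma 3. Two points with the same $h_2$ therefore have the same $\omega$, and we may take $\omega=1$. By Lemma 3 again, their equality of $h_2$ holds in $\mathbb Z[U_m]$.

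*Passing to Laurent polynomials.* We use a standard rectification argument (cf. [1]). The ten elements $x_i$ of the two points define a homomorphism $\theta:\mathbb Z^{10}\to U_m$. Let $V$ be the set of integer vectors of squared length at most 8, and let $\Lambda$ be the lattice generated by $V\cap\ker\theta$.

By Hadamard's inequality, the torsion subgroup of $\mathbb Z^{10}/\Lambda$ has order at most $8^5=2^{15}$. So $\theta$ kills it. Hence some homomorphism $\mathbb Z^{10}\to\mathbb Z$ vanishes on exactly the same vectors of $V$ as $\theta$ does. The set $V$ covers the two product conditions, and all relations $x_i=x_j$ and $x_ix_j=x_{i'}x_{j'}$.

It therefore suffices to prove the following. *Two sets $A,B$, each consisting of five monomials $\pm t^a$, coincide if they have the same product and the same $h_2$.*

Split $A$ into *pairs* $\{t^x,-t^x\}$ and a set $S$ of *singles* with distinct exponents. Use primes for the corresponding data of $B$. Then $h_2(A)=h_2(S)+\sum t^{2x}$, so
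$$F:=h_2(S)-h_2(S')=\sum t^{2x'}-\sum t^{2x}.\tag{5.1}$$
The extreme terms of $h_2(A)$ show that $A$ and $B$ have the same least exponent and the same greatest exponent. Shift these to be $0$ and $W$. The exponents of $A$ and of $B$ also have the same sum.

If $S'=\pm S$, then the pairs agree by (5.1), and comparing products gives $A=B$. So assume $S'\ne\pm S$. We will use the following observation, and its mirror image under $t\mapsto t^{-1}$.

> $(*)$ If $S$ and $S'$ have different least exponents, the lowest exponent of $F$ is twice the smaller one. If they have the same least exponent $a$, multiply $S'$ by $\pm1$ so that they agree there. The lowest exponent of $F$ is then $a+y$, where $y$ is the least exponent at which they differ.

In particular $F\ne0$. By symmetry assume $|S|\le|S'|$.

*Case $|S'|=5$, $|S|\ge3$.* By (5.1), $F$ has a single term. By $(*)$, its lowest exponent is at most $W$ and its highest is at least $W$. So both equal $W$. The first equality says that $S$ and $S'$, normalised at exponent 0, differ only in the sign at $W$. Normalised at $W$, they then differ at an intermediate exponent. So the highest exponent of $F$ exceeds $W$, a contradiction.

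*Case $|S|=1$.* Here $h_2(A)$ has three terms, each with coefficient 1.

If $|S'|=1$, then $A$ and $B$ use the same three exponents. The sum of the exponents identifies the single, so $S'=\pm S$.

If $|S'|\ge3$, the two lowest and the two highest terms of $h_2(S')$ are four distinct terms. This excludes $|S'|=5$.

Let $|S'|=3$, with exponents $u<v<w$. The middle terms $t^{2v}\pm t^{u+w}$ must cancel, and $t^{2x'}$ must cancel $-t^{u+v}$ or $-t^{v+w}$. After an affine change of exponents, $(u,v,w,x')=(0,2,4,1)$, and $h_2(B)=1+t^6+t^8$. So $A$ uses the exponents $0,3,4$, and its exponent sum is at least 10. The exponent sum of $B$ is 8, a contradiction.

*Case $|S|=|S'|=3$.* Let the exponents of the singles be $u<v<w$ and $u'<v'<w'$. We have $x\ne x'$ and
$$2x+u+v+w=2x'+u'+v'+w'.\tag{5.2}$$
We work modulo 2.

Suppose first that neither pair lies at $0$ or $W$. Then $v\ne v'$, say $v<v'$, and
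$$t^{2x}+t^{2x'}\equiv t^v+t^{v'}+t^{2v}+t^{2v'}+t^{W+v}+t^{W+v'}.$$
The first and last terms on the right survive, so the other four cancel. This forces $v'=2v$ and $W=3v$. Then $\{2x,2x'\}=\{v,5v\}$, whereas (5.2) gives $2x-2x'=v$.

Otherwise we may assume by symmetry that $x=0$. Then $u'=0$, $u>0$ and $w=W$, and
$$t^{2u}+t^{u+v}+t^{u+W}+t^{2v}+t^{v+W}+t^{2W}\equiv t^{2x'}+t^{v'}+t^{w'}+t^{2v'}+t^{v'+w'}+t^{2w'}.$$
If $x'=W$, the lowest terms give $v'=2u$. Then (5.2) gives $v=W+u+w'>W$, which is absurd.

So $w'=W$, and (5.2) gives $2x'=u+v-v'<v+W$. After cancelling $t^{2W}$, the highest terms force $v'=v$. Then $2x'=u$, and the term $t^u$ on the right is lower than every other term. This is the final contradiction. ∎

**Corollary 2** (Conjecture 1 of [7] is false): *Let $r=4$, or let $r\ge5$ be odd, or let $r\ge208$. Then $\Gamma_\div$ fails to be a fusion-basis on a set of levels of positive density. For $r=4$ and for $r\ge208$, we have $\mathcal R_{r,k}<|\Gamma_\div|$ on such a set.*

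*Proof* Thm. 3 covers $r=4$. For $n\ge250000$, use Cor. 1(2), where $|\mathcal P|\ge2$.

For $209\le n<250000$, use Thm. 2(2),(3). Each $q$ in the following list is the smaller member of a pair of twin primes, and the intervals $[2q+7,\,3q-11]$ cover all these $n$:

> 101, 137, 197, 281, 347, 461, 659, 881, 1301, 1931, 2801, 4157, 6197, 9281, 13001, 19421, 25301, 34841, 51341, 72221, 99131.

Finally, let $n$ be even with $6\le n\le208$. A table of primes provides $j<n/2$ with both $n\pm j$ prime; one never needs $j>33$. Take $N$ divisible by $n^2-j^2$, with no prime factor up to $n/2$. Then $\Gamma_\div=\{w^1\}$, which does not generate by Thm. 1(2). ∎

## 6. A lower bound

To force a large fusion-rank, we look for many points at which every character takes very few values. Hidaka and Itoh [8] used unimodularity and graph theory to prove that Schur polynomials take only the values $0,\pm1$ on certain sets of primitive roots of unity. We apply the same idea to $U_d\cup U_e$.

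**Theorem 4** (unimodular points): *Let $\varrho$ be the number of pairs $d<e$ of coprime divisors of $N$ with $d+e=n+1$. Then $3^{\mathcal R_{r,k}}\ge\varrho$.*

*Proof* Fix $\omega$ with $\omega^n=(-1)^{n+1}$. For each such pair, $D=U_d\cup U_e$ has $n$ elements and product $(-1)^{n+1}$, so $\omega D$ is a point. Different pairs give different points.

We will show that $s_\lambda(D)\in\{0,\pm1\}$ for every $\lambda$. Each $\chi_\lambda$ then takes at most three values on these $\varrho$ points, and the theorem follows.

The elements of $D$ are the roots of $g=(x^d-1)(x^e-1)/(x-1)$. Let $l_1,\dots,l_n$ be the exponents in the numerator of the Weyl character formula for $s_\lambda$. Up to sign, $s_\lambda(D)$ is the determinant of $x^{l_1},\dots,x^{l_n}$ with respect to the basis $1,x,\dots,x^{n-1}$ of $L=\mathbb Z[x]/(g)$.

Now $L$ embeds in $\mathbb Z[x]/(x^d-1)\oplus\mathbb Z[x]/(x^e-1)$. Under this embedding, $x^l$ becomes the incidence vector of the edge $(l\bmod d,\ l\bmod e)$ of the complete bipartite graph $K_{d,e}$. This graph has $n+1$ vertices.

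If our $n$ edges include a repetition or a cycle, an alternating sum of them vanishes, and the determinant is 0. Otherwise they form a spanning tree. Every edge is then an alternating sum of tree edges, so the $x^{l_j}$ generate $L$, and the determinant is $\pm1$. ∎

If every integer up to $n$ divides $N$, then $\varrho=\varphi(n+1)/2$. Hence
$$\max_k\mathcal R_{r,k}\ \ge\ \log_3\frac{\varphi(r+2)}2=(1-o(1))\log_3r$$
at every rank.

If $n$ is an odd prime, we can instead take $N$ divisible by every integer below $n$, but not by $n$. Then $\varrho=\varphi(n+1)/2-1$, while $\gcd\{n,k\}=1$ and the bound of [7] gives only $\mathcal R_{r,k}\ge1$.

## 7. Extensions

Some restriction on the divisors of $N$ is unavoidable in Thm. 2, as long as only fundamental weights are used. Suppose $d\le n/2$, both $d$ and $n-d$ divide $N$, and $N>n^2$. Let $A$ be a point proportional to $U_d\cup e^{2\pi i/N}U_{n-d}$. For $0<m<n$, we have $e_m(A)\ne0$ exactly when $m=d$ or $m=n-d$. So the only fundamental weights separating $A$ from $e^{2\pi i/n}A$ are $w^d$ and $w^{n-d}$. At sufficiently divisible $N$, all $\lfloor n/2\rfloor$ fundamental weights are therefore needed. Any improvement there must use other weights, as Thm. 3 does.

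Three questions remain open.

- Cor. 2 does not decide Conjecture 1 for even $r$ with $6\le r\le206$, although Thm. 2(2) disposes of $148\le r\le200$.
- When $r$ is odd and $\Gamma_\div$ fails to generate, we do not know whether the inequality $\mathcal R_{r,k}\le|\Gamma_\div|$ survives. Thm. 1 gives it only with an additional 1.
- Our bounds place $\max_k\mathcal R_{r,k}$ between $(1-o(1))\log_3r$ and $(r+1)/2$. We expect the truth to be much closer to the lower bound, but we have no proof.
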